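\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hh}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Conditional estimates for zeta-functions]{Subordination and sharp conditional estimates\\ for zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann hypothesis. We show that $\zeta'/\zeta$, $\log\zeta$ and all the iterated integrals of $\log\zeta$ take their values in certain convex regions, the images of discs under polylogarithms. This sharpens the bounds of Carneiro, Chirre and Milinovich for the argument of $\zeta(\alpha+it)$ and its antiderivatives, which we also extend to the whole range $\frac12\le\alpha\le1$. The radius of the disc comes from a Fourier extremal problem that couples the heights $t,2t,3t,\dots$. Our regions are valid for all Beurling zeta-functions that satisfy a functional equation and the Riemann hypothesis, and in this class they are optimal: in every degree $d>1$ we construct such a function that reaches their boundaries. In particular, it attains Littlewood's orders of magnitude and the constant $1/4$ in the bound for $S(t)$.
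\end{abstract}

\maketitle

\section{Introduction}

This paper combines Fourier optimization with the theory of convex conformal maps to find out how far the classical conditional estimates for the Riemann zeta-function can be pushed.

\subsection{Definitions}
We assume the Riemann hypothesis (RH). Put $F=-\zeta'/\zeta$ and
\begin{equation}\label{def_I}
I_{-1}(s)=F(s),\qquad I_n(s)=\frac1{n!}\int_0^\infty y^n\,F(s+y)\d y\quad(n\ge0).
\end{equation}
Thus $I_0=\log\zeta$, and $I_1,I_2,\dots$ are its iterated horizontal integrals (see \cite{In}). We consider points $s=\alpha+it$ with $\hh\le\alpha\le1$, and write $\beta=\alpha-\hh$. When $\alpha=\hh$ it is understood that $n\ge0$, and that $\zeta(s)\neq0$ if $n=0$.

Let $S_{0,\alpha}(t)=\frac1\pi\arg\zeta(\alpha+it)$, let $S_{-1,\alpha}$ be its derivative, and let $S_{n,\alpha}$, $n\geq1$, be its successive antiderivatives, normalized as in \cite{CChM}. By \cite[Lemma 6]{CChM},
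\begin{equation}\label{S_I}
S_{n,\alpha}(t)=\tfrac1\pi\im\big\{i^nI_n(\alpha+it)\big\}\qquad(n\ge-1),
\end{equation}
and the reader may take this as the definition. As usual, $S_n=S_{n,1/2}$ and $S=S_0$.

\subsection{Earlier work on the critical line}
Littlewood \cite{L} proved under RH that $S_n(t)\ll_n\log t/(\log\log t)^{n+1}$. Following work of Goldston and Gonek \cite{GG}, the estimates
\begin{equation}\label{old_line}
\pm S_n(t)\le\big(C_n^\pm+o(1)\big)\frac{\log t}{(\log\log t)^{n+1}}
\end{equation}
were obtained by Carneiro, Chandee and Milinovich \cite{CCM} with $C_0^\pm=\frac14$, $C_1^+=\frac\pi{48}$, $C_1^-=\frac\pi{24}$, and by Carneiro and Chirre \cite{CChi} with explicit constants for $n\ge2$. For $\log|\zeta(\hh+it)|$, Chandee and Soundararajan \cite{CS} found the leading constant $\frac12\log2$. Carneiro and Milinovich \cite{CM} added the secondary term $(\frac12\log2+\log^22)\log t/(\log\log t)^2$.

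\subsection{Bounds in the critical strip}
The main theorem of Carneiro, Chirre and Milinovich \cite[Theorem 2]{CChM} extends \eqref{old_line} to $S_{n,\alpha}(t)$, for all $n\geq-1$, in the range $(1-\alpha)^2\log\log t\ge c$. For fixed $\alpha$ their results read as follows.

\begin{theorem}[cf. {\cite[Corollary 5]{CChM}}]\label{Thm_old}
Assume RH. For $n\ge-1$ and fixed $\hh<\alpha<1$,
\[
\pi\,|S_{n,\alpha}(t)|\le\omega_n\left(\frac{\alpha}{1-\alpha}+\frac{2\alpha-1}{\alpha}+o(1)\right)\frac{(\log t)^{2-2\alpha}}{(2\log\log t)^{n+1}},
\]
where $\omega_n=1$ for odd $n$ and $\omega_n=\sqrt2$ for even $n$.
\end{theorem}

Bounds of the same shape are due to Carneiro and Chandee \cite{CC} for $\log|\zeta|$, and to Chirre and Gon\c{c}alves \cite{CG} for $|\zeta'/\zeta|$. On the line $\alpha=1$, refining \cite{LLS,ChM}, Dong, Yang, Zhao and Zhou \cite[Theorem 1.18]{DYZZ} recently showed that
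\begin{equation}\label{old_one}
\Big|\frac{\zeta'}{\zeta}(1+it)\Big|\le2\log\log t-\gamma_0-1+o(1),\qquad|\zeta(1+it)|\le e^{\gamma_0}\big(2\log\log t-1+o(1)\big),
\end{equation}
where $\gamma_0$ is Euler's constant.

Our estimates are governed by one function $K:(\hh,1)\to\R$, the value of the extremal problem \eqref{def_K} below. We shall see that $\log K$ is convex and that
\begin{equation}\label{K_bounds}
\Big(\frac\pi2\Big)^{\alpha-1}\Gamma(1-\alpha)\sin\frac{\pi\alpha}2\ \le\ K(\alpha)\ \le\ \frac{\alpha}{1-\alpha}-\frac{\alpha^2(2\alpha-1)}{6400}.
\end{equation}
Near the two ends of the interval it is convenient to use
\[
\kappa(\alpha)=\frac{\log K(\alpha)}{\alpha-\frac12}\qquad\text{and}\qquad R(\alpha)=\frac1{1-\alpha}-K(\alpha),
\]
with $\kappa(\hh)=\lim_{\alpha\to1/2^+}\kappa(\alpha)$ and $R(1)=\limsup_{\alpha\to1^-}R(\alpha)$. The two sides of \eqref{K_bounds} are close. For instance, they give
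\begin{equation}\label{numerics}
3.985<\kappa(\hh)<4,\qquad2.992<K(\tfrac34)<3,\qquad1<R(1)<1.029.
\end{equation}
Let $\Li_j(w)=\sum_{k\ge1}w^k/k^j$. For $\beta\ge0$ and $\Delta>0$, define the convex region
\[
\Omega_n(\beta,\Delta)=\text{the closure of }\Big\{-\Delta^{-n-1}\Li_{n+1}(w)\ :\ |w|<e^{-\beta\Delta}\Big\}.
\]
It grows as $\Delta$ decreases. The following is our main result.

\begin{theorem}\label{Thm_main}
Assume RH. Let $n\ge-1$ and $\eps>0$. For $t\ge t_0(n,\eps)$ the following statements hold.

\smallskip
\noindent{\rm(i)} If $\hh\le\alpha\le1-\eps$, then
\begin{equation}\label{main_i}
\frac{I_n(\alpha+it)}{\log t}\in\Omega_n\big(\alpha-\hh,\ 2\log\log t-\kappa(\alpha)-\eps\big).
\end{equation}
\noindent{\rm(ii)} If $\hh+\eps\le\alpha\le1$, then
\begin{equation}\label{main_ii}
|I_n(\alpha+it)|\le\sum_{2\le m\le(\log t)^2}\frac{\Lambda(m)}{m^\alpha(\log m)^{n+1}}-\big(R(\alpha)-\eps\big)\frac{(\log t)^{2-2\alpha}}{(2\log\log t)^{n+1}}.
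\end{equation}
\end{theorem}

By \eqref{S_I}, projection onto a coordinate axis bounds $S_{n,\alpha}(t)$ throughout $\hh\le\alpha\le1$. We record three special cases.

\begin{corollary}\label{Cor_line}
Assume RH and let $n\geq0$. For all large $t$,
\[
\pm S_n(t)\le\frac{D_n^\pm\,\log t}{(\log\log t-2)^{n+1}}\qquad\text{and}\qquad\log|\zeta(\hh+it)|\le\frac{\log2}{2}\cdot\frac{\log t}{\log\log t-2},
\]
where $D_n^\pm=\frac{\pi^n}{2(n+1)!}\max_{0\le x\le1}\{\mp B_{n+1}(x)\}$ and $B_{n+1}$ is the Bernoulli polynomial.
\end{corollary}

This follows from \eqref{main_i}, the inequality $\kappa(\hh)<4$, and the Fourier expansion $\im\{i^n\Li_{n+1}(e^{-2\pi ix})\}=\frac{(2\pi)^{n+1}}{2(n+1)!}B_{n+1}(x)$ for $0<x<1$. For $n=0$ and for odd $n$ one has $D_n^\pm=C_n^\pm$. For even $n\geq2$ the loss caused by interpolation in \cite{CChi,CChM} disappears: for example, $D_2^\pm=0.0395\ldots$ while $C_2^\pm=0.0593\ldots$. The secondary coefficient $0.827\ldots$ of \cite{CM} becomes $\log2=0.693\ldots$.

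\begin{corollary}\label{Cor_strip}
Assume RH. For $n\ge-1$ and fixed $\hh<\alpha<1$,
\[
\pi\,|S_{n,\alpha}(t)|\le|I_n(\alpha+it)|\le\big(K(\alpha)+o(1)\big)\frac{(\log t)^{2-2\alpha}}{(2\log\log t)^{n+1}}.
\]
\end{corollary}

At $\alpha=\frac34$, a constant less than $3$ replaces the constants $3.66\ldots$ ($n$ odd) and $5.18\ldots$ ($n$ even) of Theorem \ref{Thm_old}, and the constant $8.50\ldots$ of \cite{CG}. Taking $\alpha=1$ and $n=-1,0$ in \eqref{main_ii}, and using the prime number theorem, we get the third case.

\begin{corollary}
Assume RH. In both estimates \eqref{old_one} the term $-1$ may be replaced by $-R(1)<-1$.
\end{corollary}

\subsection{Optimality}
The true size of these functions is expected to be much smaller \cite{FGH,Mo}, and one would like to lower the orders of magnitude, or at least the constant $\frac14$. We do not achieve this. We prove instead that it is impossible in the natural generality of Theorem \ref{Thm_main}.

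For real $d\ge1$, let $\mathcal B_d$ be the class of functions $Z$ with the following properties.
\begin{itemize}
\item \emph{Euler product.} For $\re s>1$ we have $Z(s)=\exp\int_1^\infty x^{-s}\d\Pi(x)$, where $\Pi$ is a nonnegative measure.
\item \emph{Functional equation.} For some $Q>0$, the function $\xi(s)=s(s-1)Q^s\,\Gamma(ds/2)Z(s)$ is entire of order one, and $\xi(s)=\xi(1-s)$.
\item \emph{Riemann hypothesis.} All zeros of $\xi$ have real part $\hh$.
\end{itemize}
These are Beurling zeta-functions in the extended sense, in which $\Pi$ need not be discrete. The class $\mathcal B_1$ contains $\zeta$, with $Q=\pi^{-1/2}$. For $Z\in\mathcal B_d$ we put $F=-Z'/Z$ and
\[
L=L(t)=\log\big(\pi Q^2(dt)^d\big)=d\log t+O(1),
\]
so that $L=\log t$ for $\zeta$. To avoid questions of convergence, for general $Z$ we define $I_n$ by \eqref{def_I} with the integral taken over $[0,1]$. For $\zeta$ this changes $I_n$ by $O_n(1)$, which is immaterial in \eqref{main_i}.

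\begin{theorem}\label{Thm_sharp}
{\rm(i)} For every $d\geq1$ and $Z\in\mathcal B_d$, Theorem \ref{Thm_main}\,{\rm(i)} holds with $L$ in place of $\log t$ and with $t_0$ depending on $Z$.

\smallskip
\noindent{\rm(ii)} Let $d>1$, and let $\mathcal C$ be a countable set of pairs $(\alpha,w)$ with $\hh\le\alpha<1$, $|w|=1$ and $w\ne1$. There is $Z\in\mathcal B_d$ with the following property. For each $(\alpha,w)\in\mathcal C$ there is a sequence $t\to\infty$ along which, for every $n$,
\begin{equation}\label{sharp}
\frac{I_n(\alpha+it)}{L}=-\frac{\Li_{n+1}(we^{-\beta\Delta})+o\big((\beta+\Delta^{-1})\,e^{-\beta\Delta}\big)}{\Delta^{n+1}},\qquad\Delta=2\log L-\kappa(\alpha).
\end{equation}
Consequently, for this $Z$ and these $\alpha$, the inclusion in {\rm(i)} fails if $-\eps$ is replaced by $+\eps$ in \eqref{main_i}.
\end{theorem}

Let $w$ run over a dense subset of the circle. We see that, in $\mathcal B_d$, the exponent $2-2\alpha$, the constants $K(\alpha)$, $D_n^\pm$ and $\frac12\log2$, and the secondary constant $\kappa(\hh)$ are all best possible. The degree may be as close to $1$ as we like. A further improvement of \eqref{main_i} must therefore use something more about $\zeta$, such as the discreteness of the primes or the exact value $d=1$. We make no claim of optimality for $d=1$ or for $\alpha=1$, we do not know $K$ in closed form, and we have not made $t_0$ explicit.

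Over function fields, the bound of Littlewood type for the multiplicity of a zero is known to be attained, by work of Ulmer \cite{U}. The use of Beurling systems, perturbed at a sparse sequence of heights, to show that a classical method is optimal goes back to Diamond, Montgomery and Vorhauer \cite{DMV}; see also Broucke \cite{Br}.

\subsection{General strategy}
The argument has four steps.

\subsubsection{Step 1: Representation lemma}
The explicit formula reduces $F(\alpha+it)$ to the primes of size at most about $L^2$. It also bounds their smoothed sums at each of the heights $t,2t,3t,\dots$.

\subsubsection{Step 2: Extremal problem}
We record the limiting distribution of the numbers $p^{-it}$, for $p\asymp L^2$, in an object that we call a profile, and we maximize over all profiles. Extremal problems of this kind, at a single height, appear in \cite{LLS,CMS}. The use of the multiples of $t$ is as old as the classical zero-free region.

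\subsubsection{Step 3: Subordination}
The maximum principle carries the bound for $F$ to the critical line. A half-plane version of a theorem of Suffridge \cite{Su} then handles all $n$ at once. No bandlimited majorants are needed.

\subsubsection{Step 4: Construction}
We reverse the process. Given a profile, we move the zeros of a model function near the heights $kt$ so that its primes follow this profile and still form a nonnegative measure.

\section{The representation lemma}

In Sections 2, 4 and 5 we fix $Z\in\mathcal B_d$, on which implied constants may depend. Throughout, $t$ is large and $\lambda=2\log L$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a function $g$ on $\R$ we write
\[
\widetilde g(z)=\int_\R g(v)\,e^{zv}\d v,\qquad\|g\|_A=\frac1{2\pi}\int_\R|\widetilde g(ix)|\d x.
\]
This norm is invariant under translation, modulation and conjugation, and $\|g\|_A\ll\|g\|_2+\|g'\|_2$.

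Put $\mathrm d\psi(x)=\log x\d\Pi(x)$ and $\mathrm d\nu(u)=e^{-u/2}\d\psi(e^u)$, so that $F(\hh+z)=\int e^{-zu}\d\nu(u)$ for $\re z>\hh$. Since $F(s)-1/(s-1)$ is holomorphic for $\re s>\hh$, the Wiener--Ikehara theorem gives $\psi(x)\sim x$. Let $\hh+i\gamma$ run over the zeros of $\xi$, with multiplicity. With $s=\hh+z$, Hadamard's factorization gives
\begin{equation}\label{Had}
F(s)=\frac1s+\frac1{s-1}+\log Q+\frac d2\,\frac{\Gamma'}{\Gamma}\Big(\frac{ds}2\Big)-\sum_\gamma\frac{z}{z^2+\gamma^2}.
\end{equation}
The real part of the last sum is $\sum_\gamma\re\,(z-i\gamma)^{-1}$. Stirling's formula therefore yields
\begin{equation}\label{half}
\re F(\hh+z+it)<\tfrac12L(t)\qquad(0<\re z\le1,\ |\im z|\le t/2).
\end{equation}
Since $F(\frac32+it)=O(1)$, it also yields
\begin{equation}\label{Poisson}
\sum_\gamma\frac1{1+(\gamma-t)^2}=\frac L2+O(1).
\end{equation}
It follows that, for every continuous $f(x)\ll(1+x^2)^{-1}$,
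\begin{equation}\label{equi}
\sum_\gamma f(\gamma-t)=\frac L{2\pi}\Big(\int_\R f(x)\d x+o(1)\Big).
\end{equation}
Indeed, by \eqref{Poisson} the measure $\frac{2\pi}L\sum_\gamma\delta_{\gamma-t}$ gives mass $O(1+L^{-1}\log(2+|x|))$ to $[x,x+1]$. Any vague limit of these measures is thus translation bounded, and its convolution with $(1+x^2)^{-1}$ is identically $\pi$. The Fourier transform of this kernel has no zeros, so by Wiener's theorem the limit is Lebesgue measure.

\begin{lemma}[Representation lemma]\label{Rep}
{\rm(i)} For fixed $g\in C_c^\infty(\R)$ and a fixed integer $k\ge1$,
\[
\Big|\int g(u-\lambda)\,e^{-iktu}\d\nu(u)\Big|\le\big(\|g\|_A+o(1)\big)L.
\]
{\rm(ii)} For $\delta>0$, $V\ge0$, $t\ge t_0(V)$ and $\delta\le\beta\le2$,
\[
F(\hh+\beta+it)=\int\chi(u-\lambda-V)\,e^{-(\beta+it)u}\d\nu(u)+O_\delta\big(e^{-\beta V}L^{1-2\beta}\big).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{Had} and inverting the Laplace transform, we obtain the explicit formula
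\[
\mathrm d\nu(u)=\Big(e^{u/2}-\sum_{j\ge1}e^{-(1/2+2j/d)u}-\sum_\gamma e^{i\gamma u}\Big)\d u,
\]
as an identity of distributions on $(0,\infty)$. The integral in (i) thus equals $-\sum_\gamma e^{i(\gamma-kt)\lambda}\,\widetilde g(i(\gamma-kt))+O(1)$. We apply \eqref{equi} at the height $kt$, noting that $L(kt)\sim L(t)$.

For (ii) put $U=\lambda+V$ and $X(z)=z^{-2}\int-\chi''(v)e^{-zv}\d v$. Then $X(z)\ll|z|^{-2}$ for $\re z\ge-1$, and $\int(1-\chi(u-U))e^{-zu}\d u=e^{-zU}X(z)$ for $\re z>0$. With $z=\beta+it$, the difference between $F(\hh+z)$ and the integral in (ii) is
\[
e^{-zU}\Big\{e^{U/2}X(z-\hh)-\sum_{j\ge1}e^{-(1/2+2j/d)U}X\big(z+\hh+\tfrac{2j}d\big)-\sum_\gamma e^{i\gamma U}X(z-i\gamma)\Big\}.
\]
This holds for $\beta>\hh$ by the explicit formula, and for $\beta>0$ by analytic continuation. The expression in braces is $O_\delta(L)$ by \eqref{Poisson}.
\end{proof}

Taking $V=0$, and estimating trivially when $\sigma\geq2$, we find that the quantity
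\begin{equation}\label{excess}
\mathcal X(\sigma,t):=L^{2\sigma-2}\Big(|F(\sigma+it)|-\int_1^{L^2}x^{-\sigma}\d\psi(x)\Big)
\end{equation}
is bounded above, uniformly for $\sigma\ge\hh+\delta$. In particular, for fixed $\hh<\sigma_1<1$,
\begin{equation}\label{crude}
F(\sigma+it)\ll L^{2-2\sigma_1}\qquad(\sigma\ge\sigma_1).
\end{equation}

\section{The extremal problem}

\subsection{Preliminaries}
A \emph{profile} is a sequence $c=(c_k)_{k\in\Z}$ in $L^\infty(\R)$ with two properties.
\begin{itemize}
\item[(P1)] For almost every $v$, the numbers $c_k(v)$ are the Fourier coefficients of a probability measure on the circle.
\item[(P2)] For all $k\ge1$ and $g\in C_c^\infty(\R)$, we have $\big|\int c_k(v)\,e^{v/2}g(v)\d v\big|\le\|g\|_A$.
\end{itemize}
By Herglotz's theorem, (P1) means that $c_0=1$ and that $\sum a_kc_k\ge0$ for each nonnegative trigonometric polynomial $\sum a_ke^{ik\phi}$. Hence the set of profiles is weak-$*$ compact. It is stable under each of the operations
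\begin{equation}\label{ops}
c_k\mapsto e^{ik(\phi-xv)}c_k\ \ (\phi,x\in\R),\qquad c_k\mapsto c_{jk}\ \ (j\ge1),\qquad c_k\mapsto\re c_k.
\end{equation}
For $k\geq1$ and $0<\re z<\hh$ put
\begin{equation}\label{def_A}
A_k(z)=\lim_{V\to\infty}\int_\R\chi(v-V)\,c_k(v)\,e^{(1/2-z)v}\d v.
\end{equation}
By (P2), increasing $V$ by at most $1$ changes the integral by $O(e^{-V\re z})$, and this bound for the increment is uniform for $0<\re z\le1$. So $A_k$ is holomorphic, bounded on closed substrips, and weak-$*$ continuous as a function of $c$. We define
\begin{equation}\label{def_K}
K(\alpha)=\max_{c}\,\big|A_1(\alpha-\hh)\big|\qquad(\hh<\alpha<1),
\end{equation}
the maximum being over all profiles. By \eqref{ops}, there is a real profile with $A_1(\alpha-\hh)=K(\alpha)$, which we call \emph{extremal for $\alpha$}. For the same reason, every profile satisfies
\begin{equation}\label{A_K}
|A_k(z)|\le K(\hh+\re z)\qquad(k\ge1).
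\end{equation}
The three lines theorem now shows that $\log K$ is convex.

\subsection{Bounds for the extremal value}

\begin{lemma}\label{Lem_K}
The inequalities \eqref{K_bounds} hold.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Take $c_k(v)=\cos(\frac\pi2ke^v)$. These are the coefficients of the measure with mass $\hh$ at each of the points $\pm\frac\pi2e^v$. For $b,\delta>0$ and $\re s=\hh$,
\[
\int_\R e^{-\delta e^v}\cos(be^v)\,e^{(1-s)v}\d v=\tfrac12\Gamma(1-s)\big\{(\delta+ib)^{s-1}+(\delta-ib)^{s-1}\big\}.
\]
This is bounded uniformly in $\delta$ and $s$. As $\delta\to0$ it tends to $b^{s-1}\Gamma(1-s)\sin\frac{\pi s}2$, whose modulus is $(\pi/2b)^{1/2}$. Fourier inversion, with $b=\frac\pi2k$, gives (P2). Finally $A_1(\beta)=\int_0^\infty x^{-\alpha}\cos(\frac\pi2x)\d x$, which is the left side of \eqref{K_bounds}.

\smallskip
\emph{Upper bound.} Let $c$ be a real profile. By (P2) and the Hahn--Banach theorem, there is a function $M$ with $|M|\le1$ such that
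\[
T(g):=\int_\R c_1(v)\,e^{v/2}g(v)\d v=\frac1{2\pi}\int_\R M(x)\,\widetilde g(ix)\d x
\]
for $g\in C_c^\infty(\R)$. By approximation this holds for all $g\in H^1(\R)$ vanishing near $+\infty$. We compare $T$ with
\[
T_0(g):=\int_{-\infty}^0e^{v/2}g(v)\d v-g(0)=\frac1{2\pi}\int_\R M_0(x)\,\widetilde g(ix)\d x,\qquad M_0(x)=\frac{\frac12+ix}{\frac12-ix}.
\]
Put $C=2\beta\alpha^2$. Let $h(v)=0$ for $v>0$, and
\[
h(v)=\frac C\beta\int_0^{|v|}\sinh\big(\beta(|v|-y)\big)\,y\,e^{-y/2}\d y\ \ge0\qquad(v\le0).
\]
Then $\widetilde h(z)=C(z^2-\beta^2)^{-1}(z+\hh)^{-2}$ for $\re z>\beta$, and this rational function has residue $1$ at $z=\beta$. Hence $g(v)=e^{-\beta v}-h(v)$ and its derivative decay exponentially in both directions, and
\[
\widetilde g(ix)=\rho(x)\,\overline{M_0(x)},\qquad\rho(x)=\frac{C}{(\beta^2+x^2)(\frac14+x^2)}.
\]
We have $\widetilde h(\hh)=\alpha(2\alpha-1)/(1-\alpha)$ and $\frac1{2\pi}\int\rho=2\alpha$. These two numbers add up to $\alpha/(1-\alpha)$. Insert $e^{-\beta v}=h+g$ into \eqref{def_A}, and use $c_1\le1$ and $\re(M\overline{M_0})\le1-\frac12|M-M_0|^2$. This gives
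\begin{equation}\label{deficit}
A_1(\beta)\le\frac{\alpha}{1-\alpha}-\frac{\mathcal D}2,\qquad\mathcal D=\frac1{2\pi}\int_\R\rho\,|M-M_0|^2\d x.
\end{equation}
To bound $\mathcal D$ from below we use the point mass in $T_0$, which $T$ cannot imitate. Let $\phi(v)=(1-9v^2)^2$ for $|v|\le\frac13$, and $\phi(v)=0$ otherwise. As $|c_1|\le1$,
\[
T(\phi)-T_0(\phi)\ge1-\int_0^{1/3}\big(2e^{-v/2}+e^{v/2}\big)\phi(v)\d v\ge1-3\cdot\frac8{45}=\frac7{15}.
\]
The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\Big(\frac7{15}\Big)^2\le\frac{\mathcal D}C\int_\R\Big(\phi''^2+\frac{\phi'^2}2+\frac{\phi^2}{16}\Big)\d v=\frac{\mathcal D}C\Big(\frac{3456}5+\frac{128}{35}+\frac{16}{945}\Big)\le\frac{695\,\mathcal D}{C}.
\]
Thus $\mathcal D/2\ge C/6400$, and \eqref{deficit} completes the proof.
\end{proof}

By Lemma \ref{Lem_K}, the convex function $\log K$ tends to $0$ at $\alpha=\hh$. So $\kappa$ is nondecreasing and continuous on $[\hh,1)$, and $R$ is upper semicontinuous on $(\hh,1]$. The lower bound in \eqref{K_bounds} gives $\kappa(\hh)\ge\gamma_0+\frac\pi2+\log2\pi$ and $R(1)\le\gamma_0+\log\frac\pi2$, and \eqref{numerics} follows.

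\subsection{The endpoint $\alpha=\frac12$}

\begin{lemma}\label{Lem_edge}
There is a real profile with $A_1(y)=1+\kappa(\hh)\,y+o(y)$ as $y\to0^+$. We call it extremal for $\alpha=\hh$.
\end{lemma}

\begin{proof}
Let $A^{\beta}$ be the function $A_1$ of a profile extremal for $\hh+\beta$. Let $c$ be a weak-$*$ limit of these profiles along a sequence $\beta\to0$. Fix $0<y<\frac14$ and put $\kappa_y=\kappa(\hh+2y)$. By \eqref{A_K}, the harmonic function $U(z)=1-\re\{A^\beta(z)e^{-\kappa_yz}\}$ is nonnegative in the strip $0<\re z<2y$. The map $z\mapsto\tan(\pi z/4y)$ sends this strip onto the right half-plane. There, by the Poisson representation, a nonnegative harmonic function divided by $x$ is nonincreasing along the positive $x$-axis. For $\beta<y$ we deduce that
\[
U(y)\le\frac{U(\beta)}{\tan(\pi\beta/4y)}\le\frac{4y}\pi\big(\kappa_y-\kappa(\hh)\big).
\]
Letting $\beta\to0$, we get $0\le1-A_1(y)e^{-\kappa_yy}\le\frac{4y}{\pi}(\kappa_y-\kappa(\hh))$. Since $\kappa_y\to\kappa(\hh)$ as $y\to0$, the lemma follows.
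\end{proof}

\section{The sum over prime powers}

We now bound the quantity \eqref{excess} by extracting a profile from the primes.

\begin{lemma}\label{Lem_primes}
If $t_j\to\infty$ and $\sigma_j\to\alpha\in(\hh,1]$, then $\limsup_j\mathcal X(\sigma_j,t_j)\le-R(\alpha)$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Choose $\phi_j$ with $e^{i\phi_j}F(\sigma_j+it_j)\ge0$, and consider the measures
\[
\mathrm d\nu_{k,j}(v)=L^{-1}e^{ik(\phi_j-t_j(v+\lambda))}\d\nu(v+\lambda)\qquad(k\in\Z),
\]
where $L$ and $\lambda$ are taken at $t_j$. Since $\psi(x)\sim x$, we have $\nu_{0,j}\to e^{v/2}\d v$ vaguely. As $|\nu_{k,j}|=\nu_{0,j}$, we may assume that $\nu_{k,j}\to c_k(v)e^{v/2}\d v$ for each $k$, with $|c_k|\leq1$. If $\sum a_ke^{ik\phi}\ge0$ for all $\phi$, then $\sum a_k\nu_{k,j}\ge0$, which gives (P1). Lemma \ref{Rep}\,(i) gives (P2). So $c$ is a profile.

Put $\beta_j=\sigma_j-\hh$. We apply Lemma \ref{Rep}\,(ii) and discard the range $v\le-V$, whose contribution is nonpositive:
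\[
\mathcal X(\sigma_j,t_j)\le\int_{v>-V}e^{-\beta_jv}\Big(\chi(v-V)\,\re\mathrm d\nu_{1,j}(v)-\mathbf 1_{v\le0}\d\nu_{0,j}(v)\Big)+O(e^{-\beta_jV}).
\]
Letting $j\to\infty$ and then $V\to\infty$, we see that the upper limit is at most
\[
J(\alpha):=-\int_{-\infty}^0\big(1-\re c_1(v)\big)e^{(1-\alpha)v}\d v+\lim_{V\to\infty}\int_0^\infty\chi(v-V)\re c_1(v)\,e^{(1-\alpha)v}\d v.
\]
For $\hh<a<1$ we have $J(a)=\re A_1(a-\hh)-\frac1{1-a}\le-R(a)$. Moreover $J(a)\to J(1)\in[-\infty,\infty)$ as $a\to1^-$, by monotone convergence in the first term and uniform convergence in the second. Hence $J(1)\le-R(1)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}\,{\rm(ii)}]
Suppose that \eqref{main_ii} fails along $t_j\to\infty$ and $\alpha_j\to\alpha$. For $n\ge0$, \eqref{def_I} and the substitution $y=x/\lambda$ give
\[
\frac{\lambda^{n+1}}{L^{2-2\alpha_j}}\bigg(|I_n(\alpha_j+it_j)|-\sum_{2\le m\le L^2}\frac{\Lambda(m)}{m^{\alpha_j}(\log m)^{n+1}}\bigg)\le\frac1{n!}\int_0^\infty x^ne^{-x}\,\mathcal X\Big(\alpha_j+\frac x\lambda,\,t_j\Big)\d x.
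\]
For $n=-1$ the left side equals $\mathcal X(\alpha_j,t_j)$. Since $\mathcal X$ is bounded above, Lemma \ref{Lem_primes} and Fatou's lemma show that the upper limit of the left side is at most $-R(\alpha)$. As $\limsup R(\alpha_j)\le R(\alpha)$, this is a contradiction.
\end{proof}

For any $Z\in\mathcal B_d$ and $n\geq-1$ we also obtain
\begin{equation}\label{fixed}
|I_n(\alpha+it)|\le\big(K(\alpha)+o(1)\big)L^{2-2\alpha}\lambda^{-n-1},
\end{equation}
uniformly on compact subsets of $\hh<\alpha<1$. For $n=-1$ this follows from Lemma \ref{Lem_primes} and $\psi(x)\sim x$. For $n\ge0$ we integrate the case $n=-1$ up to some $\sigma_1<1$, and use \eqref{crude} beyond that point. This proves Corollary \ref{Cor_strip}.

\section{Subordination}

\subsection{The polylogarithms as conformal maps}
Let $\D_r=\{|w|<r\}$ and $\D=\D_1$. We use three classical facts about holomorphic functions $q(w)=w+\cdots$ on $\D$ (see \cite[Chapter 2]{Du}). First, $q$ is univalent with convex image if and only if $wq'(w)$ is univalent with starlike image. Second, in that case every $q(\D_r)$ is convex. Third, in that case $|q'|\ge\frac14$. Since $\Li_0(w)=w/(1-w)$ and $w\Li_{j+1}'=\Li_j$, induction shows that every $\Li_j$ is a convex univalent map.

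\begin{lemma}\label{Lem_room}
Let $n\ge0$, $\beta\ge0$ and $0<\eps<\Delta$. Then $\Omega_n(\beta,\Delta-\eps)$ contains every point whose distance from $\Omega_n(\beta,\Delta)$ is less than $\frac\eps4(\beta+\Delta^{-1})e^{-\beta\Delta}\Delta^{-n-1}$. For $n=-1$ this holds with $\beta$ in place of $\beta+\Delta^{-1}$.
\end{lemma}

\begin{proof}
Put $q=\Li_{n+1}$, $r=e^{-\beta\Delta}$ and $r'=re^{\eps\beta}\le1$. As $|(q^{-1})'|\le4$, the set $G=q(\D_{r'})$ contains the $\frac14\eps\beta r$-neighborhood of $q(\D_r)$, and it contains $\D_{r/4}$. By convexity, $(1+a)G=G+aG$ for $a\geq0$. We take $1+a=(1-\eps/\Delta)^{-n-1}$, for which $a\ge\eps/\Delta$ when $n\ge0$.
\end{proof}

The next lemma is a half-plane analogue of a theorem of Suffridge \cite{Su}. The proof uses the boundary argument of Jack \cite{J}.

\begin{lemma}\label{Lem_sub}
Let $\omega$ be holomorphic for $\re z>0$, with $|\omega(z)|\le e^{-\Delta\re z}$. For $n\ge0$ and $\beta>0$,
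\[
-\frac1{n!}\int_0^\infty y^n\Li_0\big(\omega(\beta+y)\big)\d y\in\Omega_n(\beta,\Delta).
\]
\end{lemma}

\begin{proof}
By scaling, take $\Delta=1$. The class $\mathcal S$ of all such $\omega$ is compact and invariant under vertical translations. Fix $j\ge0$ and put
\[
q=\Li_{j+1},\qquad f_\omega(z)=\int_0^\infty\Li_j\big(\omega(z+y)\big)\d y.
\]
We claim that $f_\omega=q\circ\omega^*$ for some $\omega^*\in\mathcal S$. Applying this for $j=0,1,\dots,n$ proves the lemma.

The set $\mathcal V(x)=\{f_\omega(x):\omega\in\mathcal S\}$ is compact, and contains the values of every $f_\omega$ on the line $\re z=x$. Since $f_\omega(z)\ll e^{-\re z}$ for $\re z\geq1$, there is a least $x_0\ge0$ such that $\mathcal V(x)\subset q(\D)$ for all $x>x_0$. On $\re z>x_0$ we define $\omega^*=q^{-1}\circ f_\omega$. The function $e^z\omega^*(z)$ is bounded there.

Fix $x>x_0$, and choose $\omega\in\mathcal S$ to maximize $|\omega^*(x)|$. The maximum is positive. By the Phragm\'en--Lindel\"of principle, the maximum of $|e^z\omega^*(z)|$ over $\re z\ge x$ is attained at $z=x$. The logarithmic derivative of $e^z\omega^*(z)$ at $x$ is therefore real and nonpositive. In other words, $(\omega^*)'(x)=-b\,\omega^*(x)$ with $b\ge1$. Hence
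\[
\Li_j\big(\omega(x)\big)=-f_\omega'(x)=b\,\Li_j\big(\omega^*(x)\big).
\]
The image of $\{|w|\le e^{-x}\}$ under the injective map $\Li_j$ is convex and contains $0$. It follows that $|\omega^*(x)|\le e^{-x}$, and by maximality this holds for every $\omega\in\mathcal S$.

If $x_0$ were positive, the sets $\mathcal V(x)$ with $x>x_0$ would lie in one compact subset of $q(\D)$. By equicontinuity we would have $\mathcal V(x)\subset q(\D)$ for all $x$ near $x_0$, contrary to the choice of $x_0$. So $x_0=0$, and the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{Thm_main}\,(i) and \ref{Thm_sharp}\,(i)}
Put $\Delta_j=\lambda-\kappa(\hh)-j\eps/3$ for $j=1,2,3$. Choose $0<\delta<\frac14$ with $\kappa(\hh+\delta)<\kappa(\hh)+\eps/3$. Since $\kappa$ is nondecreasing, for small $\beta$ it suffices to show that $I_n(\alpha+it)/L\in\Omega_n(\beta,\Delta_3)$.

\subsubsection{Small $\beta$, $n=-1$}
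Define $\omega$ by
\[
F(\hh+z+it)=-L\,\Li_0(\omega(z)),\qquad\text{that is,}\qquad\omega=\frac F{F-L}.
\]
By \eqref{half}, $|\omega|<1$ in the rectangle $0<\re z\le\delta$, $|\im z|\le t/2$. On its right side, \eqref{fixed} gives $|\omega|\le e^{-\delta\Delta_1}$. For large $t$ the subharmonic function
\[
\log|\omega(x+iy)|+\Delta_1x-\tfrac\eps6\sin x\cosh y
\]
thus has nonpositive upper limits on all four sides, and so it is nonpositive inside. Therefore
\begin{equation}\label{omega}
|\omega(z)|\le e^{-\Delta_2\re z}\qquad(0<\re z\le\delta,\ |\im z|\le1).
\end{equation}
This settles the case $n=-1$ for $\beta\le\delta$.

\subsubsection{Small $\beta$, $n\ge0$}
The map $z\mapsto z/(1-z^2/\delta^2)$ sends the half-disc $\{|z|<\delta,\ \re z>0\}$ conformally onto the right half-plane. Its inverse $\tau$ satisfies $0\le y-\tau(y)\le y^3/\delta^2$ for $y>0$. Put
\[
\varphi(z)=e^{\Delta_2z}\omega(z),\qquad\omega^\sharp(z)=e^{-\Delta_2z}\varphi(\tau(z)).
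\]
By \eqref{omega}, Lemma \ref{Lem_sub} applies to $\omega^\sharp$. For $0<y\le\delta/2$, Cauchy's estimate gives $|\varphi'(y)|\le1/y$, and hence
\[
\Li_0(\omega(y))-\Li_0(\omega^\sharp(y))\ll_\delta\frac{y^2e^{-\Delta_2y}}{(1-e^{-\Delta_2y})^2}\ll(y+\lambda^{-1})^2e^{-\Delta_2y}.
\]
For $y>\delta/2$ we use \eqref{crude}. It follows that, for $0<\beta\le\delta/4$, the distance from $I_n(\alpha+it)/L$ to $\Omega_n(\beta,\Delta_2)$ is
\[
\ll_{n,\delta}(\beta+\lambda^{-1})^2e^{-\beta\Delta_2}\lambda^{-n-1}+L^{-\delta}\ll_{n,\delta}(\beta+\lambda^{-1})^2e^{-\beta\Delta_2}\lambda^{-n-1}.
\]
By Lemma \ref{Lem_room}, there is $\delta'\in(0,\delta/4]$, independent of $t$, such that $I_n(\alpha+it)/L\in\Omega_n(\beta,\Delta_3)$ for $0<\beta\le\delta'$ and large $t$. The case $\beta=0$ follows by continuity.

\subsubsection{The remaining range}
Let $\delta'\le\beta\le\hh-\eps$, where $\delta'=\delta$ if $n=-1$. Since $\Li_{n+1}(w)=w+O(|w|^2)$ near $0$, the region $\Omega_n(\beta,\lambda-\kappa(\alpha)-\eps)$ contains the disc about $0$ of radius $(1-o(1))e^{\eps\beta}K(\alpha)L^{-2\beta}\lambda^{-n-1}$. The result now follows from \eqref{fixed}. \qed

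\section{Zeta-functions that attain the bounds}

In this section we prove Theorem \ref{Thm_sharp}\,(ii). Fix $d>1$.

\subsection{From zeros to primes}
Let $Q$ be large. Put $E(s)=s^2Q^s\,\Gamma(ds/2)$, and let $\theta_0(x)=\arg E(\hh+ix)$ be the continuous odd branch. By Stirling's formula,
\begin{equation}\label{theta0}
\theta_0'(x)=\log Q+\tfrac d2\log(2+|x|)+O_d(1),\qquad\theta_0''(x)\sim\frac d{2x}\quad(x\to\infty),
\end{equation}
and $\theta_0''$ does not depend on $Q$.

A \emph{phase} is a smooth odd function $\theta$ with $\theta'>0$ and $\theta(x)-\theta_0(x)\ll\log^2(2+|x|)$. Given a phase, let $\gamma$ run over the solutions of $\cos\theta(\gamma)=0$, and let $\xi(\hh+z)$ be a constant multiple of $\prod_{\gamma>0}(1+z^2/\gamma^2)$. The corresponding function $Z$ satisfies the functional equation and the Riemann hypothesis. Only the Euler product is in question.

Let $W(\theta)=\sum_{k\ge1}(-1)^kk^{-1}\sin2k\theta$. This function has period $\pi$ and equals $-\theta$ for $|\theta|<\frac\pi2$, so $(\theta+W(\theta))/\pi$ is a counting function for the $\gamma$. For $s=\hh+z$ with real $z>0$,
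\[
\frac{\xi'}\xi(s)=\frac1\pi\int_\R\frac z{z^2+x^2}\d\big(\theta+W(\theta)\big)(x),\qquad\frac{E'}E(s)=\frac1\pi\int_\R\frac z{z^2+x^2}\d\theta_0(x).
\]
The second identity is Poisson's formula for $\re E'/E$. Put $Y=\theta-\theta_0+W(\theta)$. Subtracting, integrating by parts and continuing analytically, we obtain for $\re z>0$
\begin{equation}\label{F_Y}
F(s)-\frac1{s-1}+\frac1s=-\frac2\pi\int_0^\infty\frac{2zx}{(z^2+x^2)^2}\,Y(x)\d x=-\frac1{\pi i}\int_\R\frac{Y(x)}{(z-ix)^2}\d x.
\end{equation}

Suppose now that $\theta=\theta_0$ outside a compact set. For $u>0$ put
\[
p(u)=\frac{2\sinh(u/2)}u\ge1,\qquad P_\theta(u)=p(u)-\frac2\pi\int_0^\infty Y(x)\sin(ux)\d x.
\]
By Appendix \textbf{A.2}, the partial integrals converge and are uniformly $O(e^{u/2d})$. Since $2zx(z^2+x^2)^{-2}=\int_0^\infty ue^{-zu}\sin(ux)\d u$, formula \eqref{F_Y} becomes
\begin{equation}\label{F_P}
F(\hh+z)=\int_0^\infty u\,P_\theta(u)\,e^{-zu}\d u\qquad(\re z>\hh).
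\end{equation}
So $P_\theta$ describes the primes. We call such a phase \emph{good} if $P_\theta/p$ has a positive lower bound on $(0,\infty)$ and tends to $1$ at infinity. By Appendix \textbf{A.2}, $\theta_0$ is good when $Q$ is large enough. This is where we need $d>1$. We fix such a $Q$.

\subsection{Inserting a profile}\label{insert}
Let $\theta$ be a good phase, $c$ a profile, and $N\ge1$ an integer. In this subsection $t$ is large in terms of $\theta$ and $N$, and implied constants may depend on $N$. Put $\eta=\lambda^{-3}$. Choose a smooth $\varrho\ge0$ of integral $1$, supported in $[4/N,5/N]$, and put $\Psi(z)=\int\varrho(r)e^{-zr}\d r$. In the half-plane $\re z\ge0$ we have $|\Psi|\le1$, and $\Psi$ decays faster than any power of $|z|$.

Define $A_k^*$ by inserting the factor $1-\chi(v+\lambda/2)$ into \eqref{def_A}. Then $e^{-\lambda z}A_k^*(z)$ is holomorphic for $\re z>0$, and bounded in each half-plane $\re z\ge x>0$. For $0<x<\hh$, a trivial estimate gives
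\begin{equation}\label{trunc}
|A_k^*(z)-A_k(z)|\le\frac{2L^{x-1/2}}{\frac12-x}\qquad(\re z=x).
\end{equation}
By \eqref{A_K} and the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{PL}
|e^{-\lambda z}A_k^*(z)|\le e^{-\lambda x}\Big(K(\hh+x)+\frac{2L^{x-1/2}}{\frac12-x}\Big)\qquad(\re z\ge x).
\end{equation}
For $1\le k\le N$ put
\[
\omega_k(z)=-\frac{N+1-k}N\,\Psi(z+\eta)\,e^{-\lambda(z+\eta)}A_k^*(z+\eta),\qquad f_k=-L\,\Li_0(\omega_k),\qquad G_k(z)=\int_0^\infty f_k(z+y)\d y.
\]
Taking $x=\eta/2$ in \eqref{PL}, we find that $|\omega_k(z)|\le(1-\eta)|\Psi(z+\eta)|$ for $\re z\ge-\eta/2$. With Cauchy's estimate this gives, for every $\ell$,
\begin{equation}\label{decay}
|f_k(z)|+|f_k'(z)|+|G_k(z)|\ll_\ell L\lambda^6(1+|z|)^{-\ell}\qquad(\re z\ge0).
\end{equation}
We perturb the phase by
\[
\varphi(x)=\sum_{k=1}^N\big\{\varphi_k(x-kt)-\varphi_k(-x-kt)\big\},\qquad\varphi_k(x)=\chi(|x|-L)\,\im G_k(ix).
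\]
By \eqref{decay}, the cutoff changes $\im G_k(ix)$ and its first two derivatives by $O(L^{-2})$, both uniformly and in $L^1(\R)$.

\begin{lemma}\label{Lem_step}
For large $t$, the function $\theta+\varphi$ is a good phase, and $|P_{\theta+\varphi}(u)-P_\theta(u)|\le2^{-N}e^{u/2}$ for all $u>0$.
\end{lemma}

\begin{proof}
\emph{Monotonicity.} On the intervals $J_k=\{|x-kt|\le L+1\}$ we have $\theta=\theta_0$ and $\theta_0'\ge L/2-O(1)$. Also
\[
\frac{\mathrm d}{\mathrm dx}\im G_k(ix)=L\,\re\Li_0(\omega_k(ix))\ge-L\,\frac{1-\eta}{2-\eta}\ge-\frac L2+\frac{\eta L}4.
\]
Thus $(\theta+\varphi)'\ge\eta L/5$ on each $J_k$, and $\theta+\varphi$ is a phase.

\smallskip
\emph{The sawtooth term.} The function $Y$ changes by $\varphi+W(\theta+\varphi)-W(\theta)$. For $u\le\eta L/5$, Appendix \textbf{A.1} and \eqref{decay} give
\[
\int_{J_k}\big\{W(\theta+\varphi)-W(\theta)\big\}\sin(ux)\d x\ll\lambda^{12}/L.
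\]
For larger $u$ this integral is trivially $O(L)$. In both cases it is $O(L^{-1/3}e^{u/3})$.

\smallskip
\emph{The smooth term.} For $u>0$, Cauchy's theorem gives $\int G_k(ix)e^{-iux}\d x=0$. Hence
\[
-\frac2\pi\int_0^\infty\varphi(x)\sin(ux)\d x=2\re\sum_{k=1}^Ne^{iktu}g_k(u)+O(L^{-2}),\qquad g_k(u)=\frac1{2\pi i}\int_{\re z=0}G_k(z)e^{uz}\d z.
\]
Write $f_k=-L\omega_k-L\omega_k^2/(1-\omega_k)$, and split $G_k$ and $g_k$ accordingly. By \eqref{PL}, $\omega_k(z)\ll L^{-2/3}|\Psi(z+\eta)|$ for $\re z\ge\frac13$. Moving the contour to $\re z=\frac13$, we see that the second part of $g_k(u)$ is $O(L^{-1/3}e^{u/3})$. For the first part we move to $\re z=1$, where $-L\omega_k$ is an absolutely convergent Laplace transform, and we invert it. Altogether,
\[
P_{\theta+\varphi}(u)=P_\theta(u)+H(u)+O\big(L^{-1/3}e^{u/3}\big),
\]
where
\[
H(u)=\frac{e^{(1/2-\eta)u}}u\int\varrho(r)\,e^{-r/2}\big(1-\chi(u-r-\tfrac\lambda2)\big)\bigg\{2\re\sum_{k=1}^N\frac{N+1-k}N\,c_k(u-r-\lambda)\,e^{iktu}\bigg\}\d r.
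\]

\smallskip
\emph{Positivity.} By (P1) and the positivity of Fej\'er's kernel, the expression in braces is at least $-(1+1/N)$. Its modulus is at most $2N$. On the support of $\varrho$ we have $e^{-r/2}\le e^{-2/N}$. So $H(u)=0$ for $u\le\lambda/2$, while for $u>\lambda/2$
\[
H(u)\ge-e^{-1/N}\,\frac{e^{u/2}}u,\qquad|H(u)|\le2N\,\frac{e^{(1/2-\eta)u}}u.
\]
As $t\to\infty$, the ratio $P_{\theta+\varphi}/p$ is therefore at least $\inf(P_\theta/p)-o(1)$ for $u\le\lambda/2$, and at least $1-e^{-1/N}-o(1)$ for $u>\lambda/2$. For fixed $t$ it tends to $1$ as $u\to\infty$. So the new phase is good. Finally, $P_{\theta+\varphi}-P_\theta\ll e^{u/2}/\lambda$.
\end{proof}

\subsection{The construction}
List the elements of $\mathcal C$ as $(\alpha_j,w_j)$, $j\geq1$, with each pair occurring infinitely often. Starting from $\theta_0$, we define $\theta_j=\theta_{j-1}+\varphi^{(j)}$ as in \S\ref{insert}. At step $j$ we use $N=j$ and the profile $((-w_j)^kc_k)_k$, where $c$ is extremal for $\alpha_j$.

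We take the height $t=t_j\ge4jt_{j-1}$ (with $t_0=1$) so large that Lemma \ref{Lem_step} applies, that the errors due to the cutoff are at most $1$, and that both the supremum and the integral of $|\varphi^{(j)}|$ are at most $L(t_j)^2$. The quantity $\theta_0(t)+\im G_1(0)$ is continuous in $t$ and tends to infinity, so we may also arrange that
\begin{equation}\label{mid}
\theta_j(t_j)\in\pi\Z.
\end{equation}

The limit $\theta=\theta_0+\sum_j\varphi^{(j)}$ is a phase. By Lemma \ref{Lem_step}, the functions $P_{\theta_j}$ converge to some $P\ge0$, and they are uniformly $O(e^{u/2})$. Dominated convergence in \eqref{F_Y} and \eqref{F_P} shows that the function $Z$ attached to $\theta$ satisfies \eqref{F_P}, with $P$ in place of $P_\theta$. Choosing the constant factor in $\xi$ suitably, we get
\[
Z(\hh+z)=\exp\int_0^\infty P(u)\,e^{-zu}\d u\qquad(\re z>\hh).
\]
Hence $Z\in\mathcal B_d$.

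\subsection{The values at the heights $t_j$}
Fix $(\alpha,w)\in\mathcal C$, and let $t=t_j$ run over the corresponding heights. We use the last expression in \eqref{F_Y} at $z=y+it$, with $0<y\le2$.

The term $\varphi_1(x-t)$ of $\varphi^{(j)}$ contributes $f_1(y)+O(1)$, by Cauchy's formula. Every other term of any $\varphi^{(i)}$ is supported at distance at least $t_i/2$ from $t$, so together they contribute $O(\sum_iL(t_i)^2t_i^{-2})=O(1)$. By \eqref{mid}, and because $\theta'\le L^2$ on $[t-1,t+1]$, we have $|W(\theta(x))|\le2\min\{1,L|x-t|^{1/2}\}$. Therefore
\begin{equation}\label{value}
F(\hh+y+it)=-L\,\Li_0(\omega_1(y))+O\big(\min\{y^{-1},Ly^{-1/2}\}\big).
\end{equation}
The error term contributes $O(\log L)$ to $I_n(\alpha+it)$, which is negligible. Let $A_1$ now refer to the profile extremal for $\alpha$. By \eqref{trunc}, for fixed $\beta'<\hh$ and $0\le y\le\beta'$,
\begin{equation}\label{omega1}
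\omega_1(y)=w\,e^{-\lambda(y+\eta)}\Big(A_1(y+\eta)+O\big(L^{\beta'-1/2}\big)\Big)\Big(1+O\Big(\frac{y+\eta}j\Big)\Big).
\end{equation}

\subsubsection{The case $\beta>0$}
Take $\beta<\beta'<\hh$. For $\beta\le y\le\beta'$ we have $\omega_1(y)=w(A_1(y)+o(1))e^{-\lambda y}$, and for $y>\beta'$ we have $\omega_1(y)\ll e^{-\lambda\beta'}$ by \eqref{PL}. As $A_1(\beta)=K(\alpha)$, formula \eqref{value} gives
\[
I_n(\alpha+it)=-\big(w+o(1)\big)K(\alpha)\,L\,e^{-\lambda\beta}\lambda^{-n-1},
\]
which is \eqref{sharp}.

\subsubsection{The case $\beta=0$}
Here $\Delta=\lambda-\kappa(\hh)$. By \eqref{omega1} and Lemma \ref{Lem_edge},
\[
\omega_1(y)=w\,e^{-\Delta y}\big(1+o(y)+O(\lambda^{-2})\big)
\]
uniformly for $0\le y\le\lambda^{-1/2}$. For larger $y$, \eqref{PL} gives $\omega_1(y)\ll e^{-\sqrt\lambda}$. Since $w\ne1$, the derivative of $\Li_0$ is bounded near the segment from $0$ to $w$. Hence
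\[
\frac{I_n(\hh+it)}L=-\frac1{n!}\int_0^\infty y^n\Li_0(we^{-\Delta y})\d y+o(\Delta^{-n-2})=-\frac{\Li_{n+1}(w)+o(\Delta^{-1})}{\Delta^{n+1}},
\]
which is again \eqref{sharp}.

In both cases the main term of \eqref{sharp} is a boundary point of $\Omega_n(\beta,\Delta)$. By Lemma \ref{Lem_room}, $I_n(\alpha+it)/L$ lies outside $\Omega_n(\beta,\Delta+\eps)$ for all large $t$ in the sequence. The proof of Theorem \ref{Thm_sharp} is complete. \qed

\section*{Appendix A: Calculus facts}

The Fourier series of $W$ converges boundedly. So, for any interval $[a,b]$,
\begin{equation}
\Big|\int_a^bW(\theta(x))\sin(ux)\d x\Big|\le\sum_{k\ge1}\frac1k\,\max_\pm\Big|\int_a^be^{i\Phi(x)}\d x\Big|,\qquad\Phi(x)=2k\theta(x)\pm ux.\tag{A}
\end{equation}

\subsection*{A.1}
{\it If $\theta\in C^2[a,b]$ and $\theta'\ge m\ge u>0$, then the left side of {\rm(A)} is $\ll m^{-1}+\int_a^b|\theta''|/\theta'^2$.}

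\begin{proof}
We have $\Phi'\ge k\theta'$. One integration by parts bounds the integral of $e^{i\Phi}$ by $\frac2k\big(m^{-1}+\int_a^b|\theta''|/\theta'^2\big)$.
\end{proof}

\subsection*{A.2}
{\it Let $Q\ge Q_0(d)$ and $u>0$. The integral $\int_0^bW(\theta_0(x))\sin(ux)\d x$ converges as $b\to\infty$. Uniformly in $b$ and $Q$, it is $O_d(e^{u/2d})$, and it is $O_d(1/\log Q)$ if $u\le\frac12\log Q$.}

\begin{proof}
By \eqref{theta0} we may assume that $\theta_0'(x)\ge\frac12\log Q+\frac d2\log(2+x)$ for $x\geq0$, and we have $\theta_0''(x)\ll_d(2+x)^{-1}$. The convergence and the last bound then follow from \textbf{A.1}.

For the remaining bound, choose $x_0=x_0(d)\geq1$ such that $\theta_0''(x)\ge1/(4x)$ for $x\ge x_0$. Put $x_1=\max\{x_0,e^{u/d}\}$. The range $x\le x_0$ contributes $O_d(1)$. On subintervals of $[x_0,x_1]$ we have $\Phi''\ge k/(2x_1)$, so the second derivative test \cite[Lemma 4.4]{T} bounds the integral of $e^{i\Phi}$ by $O((x_1/k)^{1/2})$. On $[x_1,\infty)$ the function $\Phi'$ is increasing and at least $k$, so the first derivative test \cite[Lemma 4.2]{T} gives $O(1/k)$. We sum over $k$ in (A).
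\end{proof}

\end{document}
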